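# THE SHATTERING DIMENSION OF $\ell_p$ BALLS BY THE SECOND DERIVATIVE TEST

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Mendelson and Schechtman which determines the shattering dimension of the unit ball of $\ell_{q'}$, viewed as a class of functionals on the unit ball of $\ell_p$, for all $1\le p<q\le\infty$. The main step is to maximize one explicit function over a polytope and to differentiate it twice. No volume estimates or concentration inequalities are needed, and the constants are explicit. The original theorem also contains a uniform central limit theorem and a deviation inequality. We show that these two assertions need correction, and prove their corrected forms directly.

## 1. Introduction.

The shattering dimension measures how many points a class of real functions can separate in all possible ways with a prescribed margin. It is a basic parameter in the study of uniform limit theorems and of error bounds in learning theory.

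**Definition 1.1.** Let $F$ be a class of real functions on a set $\Omega$. Points $x_1,\dots,x_n\in\Omega$ are *$\varepsilon$-shattered* by $F$ if there are levels $s_1,\dots,s_n\in\mathbb R$ with the following property: for each $I\subset\{1,\dots,n\}$, some $f_I\in F$ satisfies $f_I(x_i)\ge s_i+\varepsilon$ for $i\in I$ and $f_I(x_i)\le s_i-\varepsilon$ for $i\notin I$. The supremum of such $n$ is denoted by $\mathrm{VC}(\varepsilon,F,\Omega)$.

Let $B_p$ be the unit ball of $\ell_p$ and let $q'$ be the index conjugate to $q$. Mendelson and Schechtman ([12], Theorem 4.12) proved that for $1\le p<q\le\infty$ and $0<\varepsilon\le1$, up to factors depending on $p$ and $q$,

$$
\mathrm{VC}(\varepsilon,B_{q'},B_p)\sim
\begin{cases}
\varepsilon^{-q/(q-1)}, & 1\le p\le 2,\\
\varepsilon^{-1/(1/2+1/p-1/q)}, & p>2.
\end{cases}
\tag{1.1}
$$

Their upper bound combines the Santaló and Bourgain–Milman inequalities, Ball's estimate on cubic ratios, the Meyer–Pajor theorem on sections of $\ell_p$ balls, and the Gordon–Junge estimates on volume ratios of their projections. Their lower bound for $p>2$ uses random rotations and concentration on the sphere. In this article we prove (1.1), in its whole range, using only calculus, linear algebra and the inequalities of Hölder and Jensen.

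The difficulty lies in the upper bound for $q>2$. Given $n$ points of $B_p$, one has to find a linear combination which is small in $\ell_q$ and whose coefficients are large in $\ell_1^n$. In discrepancy theory this is a *partial coloring* problem, of the kind studied by Spencer [17]. The closest earlier result is due to Reis and Rothvoss ([14], Theorem 1). It contains our Lemma 3.1 up to an absolute constant, and so gives a second route to (1.1). They bound the Gaussian measure of a convex body from below using the Šidák–Khatri inequality, and then apply a partial coloring theorem for bodies of exponentially small measure. For $p=2$ and $q=\infty$ one may instead use Kashin's volume argument (see [1]) or the recent solution of the Komlós conjecture [6, 8].

Our contribution is the proof of Lemma 3.1, which replaces these tools by two optimality conditions at a single point. Several of its ingredients have precedents.

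- Counting tight constraints goes back to Beck and Fiala [3], and polytopes like ours were used by Lovett and Meka [10].
- Rothvoss [16] and Eldan and Singh [4] obtain a partial coloring from one optimization problem with Gaussian data.
- The iterative algorithms of [2, 9, 13] compare the second derivative of a potential with the growth of the Euclidean norm. Reis and Song [15] improve Spencer's constant by rounding the minimizer of a potential.
- The interpolation between $\ell_p$ and $\ell_\infty$ is as in [14], where the standard examples used in our lower bound also appear.

We have not found the argument of Section 3 itself in the literature. Unlike the argument of [14], it does not claim an efficient algorithm.

Theorem 4.12 of [12] has two further parts, and neither is correct exactly as printed. The first states that $B_{q'}$ is a uniform Donsker class on $B_p$ whenever $p<q$. We show that this holds if and only if $q>2$. The second bounds the uniform deviation of empirical means by $C_{p,q}(n^{-1/2}+t/n)$ with probability $1-e^{-t}$. Here $t/n$ has to be replaced by $\sqrt{t/n}$ and, when $q<2$, $n^{-1/2}$ has to be replaced by $n^{-1/q'}$.

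Section 2 collects notation and standard facts. Section 3 contains the balancing lemma, and in Section 4 we deduce (1.1). Section 5 is devoted to the two probabilistic statements and the counterexamples to their printed forms.

## 2. Preliminaries.

All spaces are real. We write $x(j)$ for the $j$th coordinate of a vector $x$, $(e_j)$ for the unit vector basis, and $B_p^m$ for the unit ball of $\ell_p^m$. Throughout, $(\theta_i)$ are independent uniform random signs. For $1\le p<q\le\infty$ put

$$
r=\max\{p,2\},\qquad \alpha=\frac12+\frac1r-\frac1q>0.
$$

In both cases of (1.1), the right-hand side is $\varepsilon^{-1/\alpha}$.

### 2.1. Random signs.

We record the usual type estimate for $\ell_s$. Only its first case is used in the proof of (1.1).

**Lemma 2.1.** *If $1\le s<\infty$ and $x_1,\dots,x_n\in B_s$, then*

$$
\mathbb E\Big\|\sum_{i=1}^n\theta_ix_i\Big\|_s\le
\begin{cases}
n^{1/s}, & s\le2,\\
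\sqrt{(s-1)n}, & s\ge2.
\end{cases}
$$

**Proof.** For $s\le2$, Jensen's inequality in each coordinate gives

$$
\mathbb E\Big\|\sum_i\theta_ix_i\Big\|_s^s\le\sum_j\Big(\sum_ix_i(j)^2\Big)^{s/2}\le\sum_{i,j}|x_i(j)|^s\le n.
$$

For $s\ge2$, Khintchine's inequality $\|\sum_i\theta_ic_i\|_{L_s}\le\sqrt{s-1}\,\|c\|_2$ (see [7]) gives the first inequality with an extra factor $(s-1)^{s/2}$. Hölder's inequality gives the second with an extra factor $n^{s/2-1}$. $\square$

### 2.2. The uniform CLT.

This subsection is needed only in Section 5. For a probability measure $P$ on $\Omega$, let $G_P$ be the centered Gaussian process on $F$ with covariance $\mathrm{Cov}_P(f,g)$. Put $\rho_P(f,g)^2=\mathrm{Var}_P(f-g)$ and $F_\delta=\{f-g: f,g\in F,\ \rho_P(f,g)\le\delta\}$. As in [12], the term *uniform Donsker class* is understood in the sense of Giné and Zinn, and we use their characterization.

**Theorem 2.2** ([5]). *Let $F$ be a uniformly bounded class of measurable functions which is separable in the supremum norm. Then $F$ is a uniform Donsker class if and only if every $G_P$ has a version with bounded, $\rho_P$-uniformly continuous paths, and these versions satisfy*

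$$
\sup_P\mathbb E\sup_{f\in F}|G_P(f)|<\infty,\qquad
\lim_{\delta\to0}\sup_P\mathbb E\sup_{h\in F_\delta}|G_P(h)|=0.
$$

The class $B_{q'}$ on $B_p$ is uniformly bounded and separable in this sense, because $B_p\subset B_q$ and $q'<\infty$.

## 3. Balancing vectors in $B_r^m$.

The following lemma is the heart of the proof. We maximize a function which rewards large coefficients and penalizes a large sum. The first derivative shows that the sum is small, and the second shows that many coefficients are $\pm1$.

**Lemma 3.1.** *Let $2\le r<\infty$, $r\le q\le\infty$ and $x_1,\dots,x_n\in B_r^m$. There is $a\in[-1,1]^n$, with at least $n/2$ coordinates equal to $\pm1$, such that*

$$
\Big\|\sum_{i=1}^na_ix_i\Big\|_q\le4\sqrt{r-1}\;n^{1/2-1/r+1/q}.
$$

**Proof.** Write $Ta=\sum_ia_ix_i$, and set $R=2\sqrt{(r-1)n}$ and $\tau=(4/n)^{1/r}R$. Let $a$ maximize the $C^2$ function

$$
\Phi(a)=\frac12\|a\|_2^2-\frac{n}{rR^r}\|Ta\|_r^r
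\qquad\text{on}\qquad
Q=\{a\in[-1,1]^n:\ \|Ta\|_\infty\le\tau\},
$$

and put $y=Ta$.

Since $ua\in Q$ for $0\le u\le1$, the derivative of $\Phi(ua)$ at $u=1$ is nonnegative. This says that $nR^{-r}\|y\|_r^r\le\|a\|_2^2\le n$, and so $\|y\|_r\le R$. Hence

$$
\|y\|_q\le\|y\|_r^{r/q}\|y\|_\infty^{1-r/q}\le(4/n)^{1/r-1/q}R\le 4\sqrt{r-1}\;n^{1/2-1/r+1/q}.
$$

It remains to show that $I=\{i:|a_i|=1\}$ has at least $n/2$ elements. The set $J=\{j:|y(j)|=\tau\}$ satisfies $|J|\le(R/\tau)^r=n/4$. Therefore the subspace

$$
V=\{h\in\mathbb R^n:\ h_i=0\text{ for }i\in I,\ \ (Th)(j)=0\text{ for }j\in J\}
$$

has dimension $d\ge 3n/4-|I|$. If $h\in V$, then $a+uh\in Q$ for all small $|u|$, so the second derivative of $\Phi(a+uh)$ at $u=0$ is nonpositive. That is,

$$
\|h\|_2^2\le\frac{n(r-1)}{R^r}\sum_{j=1}^m|y(j)|^{r-2}\,(Th)(j)^2,
\tag{3.1}
$$

where $|y(j)|^0=1$ if $r=2$. Sum (3.1) over an orthonormal basis $h_1,\dots,h_d$ of $V$. By Bessel's inequality, $\sum_k(Th_k)(j)^2\le\sum_ix_i(j)^2$. Thus, by Hölder's inequality,

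$$
d\le\frac{n(r-1)}{R^r}\sum_{i=1}^n\sum_{j=1}^m|y(j)|^{r-2}x_i(j)^2
\le\frac{n(r-1)}{R^r}\sum_{i=1}^n\|y\|_r^{r-2}\|x_i\|_r^2
\le\frac{n^2(r-1)}{R^2}=\frac n4.
$$

It follows that $|I|\ge n/2$. $\square$

## 4. The shattering dimension of $B_{q'}$ on $B_p$.

We can now prove (1.1). The link with Lemma 3.1 is the well-known fact that a shattered set dominates the unit vector basis of $\ell_1^n$ (compare [12], Lemma 3.1). It is reproved in the first lines below.

**Theorem 4.1.** *For every $1\le p<q\le\infty$ and $0<\varepsilon\le1$,*

$$
\frac12\,\varepsilon^{-1/\alpha}\le\mathrm{VC}(\varepsilon,B_{q'},B_p)\le\big(8\sqrt{r-1}\big)^{1/\alpha}\,\varepsilon^{-1/\alpha}.
$$

**Proof.** Suppose that $x_1,\dots,x_n\in B_p$ are $\varepsilon$-shattered. Given $a\in\mathbb R^n$, let $I=\{i:a_i\ge0\}$ and $f=(f_I-f_{I^c})/2\in B_{q'}$. Then $a_if(x_i)\ge\varepsilon|a_i|$ for every $i$, and so

$$
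\varepsilon\|a\|_1\le\Big\|\sum_{i=1}^na_ix_i\Big\|_q.
\tag{4.1}
$$

If $q\le2$, take $a_i=\theta_i$. Since $B_p\subset B_q$, Lemma 2.1 gives $\varepsilon\le n^{1/q-1}=n^{-\alpha}$.

If $q>2$, then $B_p\subset B_r$ and $r<q$. Let $x_i^m$ be the truncation of $x_i$ to its first $m$ coordinates, and apply Lemma 3.1 to $x_1^m,\dots,x_n^m$. For the resulting $a$, (4.1) gives

$$
\frac{\varepsilon n}2\le4\sqrt{r-1}\;n^{1-\alpha}+\sum_{i=1}^n\|x_i-x_i^m\|_q.
$$

The last sum tends to $0$ as $m\to\infty$, because $x_i\in\ell_r$. Hence $\varepsilon\le8\sqrt{r-1}\,n^{-\alpha}$, and the upper bound follows in both cases.

For the lower bound, let $n$ be the largest power of $2$ with $n\le\varepsilon^{-1/\alpha}$. Then $n>\frac12\varepsilon^{-1/\alpha}$ and $n^{-\alpha}\ge\varepsilon$. It suffices to find $x_1,\dots,x_n\in B_p$ such that, for every $\sigma\in\{-1,1\}^n$, some $f\in B_{q'}$ satisfies $f(x_i)=\sigma_in^{-\alpha}$ for all $i$.

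If $p\le2$, take $x_i=e_i$ and $f=n^{-1/q'}\sum_i\sigma_ie_i$.

If $p>2$, let $w_1,\dots,w_n\in\{-1,1\}^n$ be the mutually orthogonal rows of a Walsh–Hadamard matrix, and take

$$
x_i=n^{-1/p}w_i,\qquad f=n^{-1/2-1/q'}\sum_i\sigma_iw_i.
$$

Since $q'\le2$, we have $\|f\|_{q'}\le n^{1/q'-1/2}\|f\|_2=1$. Also $f(x_i)=\sigma_in^{1/2-1/p-1/q'}=\sigma_in^{-\alpha}$, as required. $\square$

The restriction $\varepsilon\le1$ loses nothing, since by (4.1) no point is shattered when $\varepsilon>1$.

## 5. The uniform CLT and deviation estimates.

We turn to the remaining parts of Theorem 4.12 in [12]. The proofs below are independent of Section 4 and use no entropy estimates. Given independent $X_1,\dots,X_n$ with a common Borel law $\mu$ on $B_p$, put

$$
Z_n=\sup_{f\in B_{q'}}\Big|\mathbb E_\mu f-\frac1n\sum_{i=1}^nf(X_i)\Big|
=\Big\|\frac1n\sum_{i=1}^n(X_i-\mathbb EX_i)\Big\|_q.
$$

**Theorem 5.1.** *Let $1\le p<q\le\infty$, $F=B_{q'}$ and $\Omega=B_p$.*

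1. *$F$ is a uniform Donsker class on $\Omega$ if and only if $q>2$.*
2. *With $\beta=\min\{1/2,1/q'\}$, for every $\mu$, every $n$ and every $t>0$,*
$$
\Pr\Big\{Z_n\ge2\sqrt{r-1}\;n^{-\beta}+\sqrt{2t/n}\Big\}\le e^{-t}.
$$

**Proof.** Assume first that $q>2$. Then $r<q$, and we may fix a finite $s$ with $r<s\le q$. Let $\gamma$ be the $L_s$ norm of a standard Gaussian variable.

Given $P$, let $G=(G_j)$ be a centered Gaussian sequence with the same covariance as the coordinates of a random vector $X$ with law $P$. The standard deviations $v_j$ of the $G_j$ satisfy

$$
\sum_jv_j^r\le\sum_j\mathbb E|X(j)|^r\le1.
$$

Thus $\mathbb E\|G\|_s^s=\gamma^s\sum_jv_j^s\le\gamma^s$. Since finitely supported vectors are dense in $\ell_{q'}$, the process $G_P(f)=\langle f,G\rangle$ has the required covariance. Its paths are bounded, and $\mathbb E\sup_{f\in F}|G_P(f)|\le\gamma$.

Fix $\eta>0$ and let $J=\{j:v_j>\eta\}$, so that $|J|\le\eta^{-r}$. Let $\xi_1,\dots,\xi_d$ be an orthonormal basis of $H=\operatorname{span}\{G_j:j\in J\}\subset L_2$, and let $W_j$ be the component of $G_j$ orthogonal to $H$. Each $W_j$ is a centered Gaussian variable of variance at most $v_j^2$, and $W_j=0$ for $j\in J$. Hence

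$$
\mathbb E\|W\|_s^s\le\gamma^s\sum_{j\notin J}v_j^s\le\gamma^s\eta^{s-r}.
$$

Almost surely, for all $h\in\ell_{q'}$,

$$
\langle h,G\rangle=\sum_{k=1}^dc_k(h)\xi_k+\langle h,W\rangle,
\qquad\text{where } c_k(h)=\mathbb E\,\xi_k\langle h,G\rangle.
$$

If $h\in F_\delta$, then $\|h\|_{q'}\le2$, and $\sum_kc_k(h)^2\le\delta^2$ by Bessel's inequality. Consequently,

$$
\mathbb E\sup_{h\in F_\delta}|G_P(h)|\le\delta\sqrt d+2\,\mathbb E\|W\|_s\le\delta\eta^{-r/2}+2\gamma\eta^{1-r/s}.
$$

The right-hand side does not depend on $P$, and it tends to $0$ if we let first $\delta\to0$ and then $\eta\to0$. Because the supremum is monotone in $\delta$, it also tends to $0$ almost surely, so the paths are $\rho_P$-uniformly continuous. By Theorem 2.2, $F$ is a uniform Donsker class.

Now assume that $q\le2$, and let $P$ be uniform on $\{\pm e_1,\dots,\pm e_N\}$. Then $G_P(f)=N^{-1/2}\sum_{j\le N}f(j)g_j$, where the $g_j$ are independent standard Gaussian variables. Since $q'\ge2$, we have $B_2^N\subset F_\delta$ for $\delta=N^{-1/2}$. Therefore

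$$
\mathbb E\sup_{h\in F_\delta}|G_P(h)|\ge N^{-1/2}\,\mathbb E\|g\|_2\ge N^{-1}\,\mathbb E\|g\|_1=\sqrt{2/\pi}.
$$

As $N$ is arbitrary, the last condition of Theorem 2.2 fails. This proves the first part.

For the second part, take $s=\min\{q,r\}$, so that $p\le s\le q$. By symmetrization and Lemma 2.1,

$$
\mathbb EZ_n\le\frac2n\,\mathbb E\Big\|\sum_{i=1}^n\theta_iX_i\Big\|_s\le2\sqrt{r-1}\;n^{-\beta}.
$$

The bounded differences inequality [11] states that if $Z$ is a function of $n$ independent variables, and changing any one of them changes $Z$ by at most $c$, then $\Pr\{Z\ge\mathbb EZ+u\}\le\exp(-2u^2/(nc^2))$. Apply it to $Z_n$ with $c=2/n$ and $u=\sqrt{2t/n}$. $\square$

**Remark 5.2.** Both changes to the printed deviation bound

$$
\Pr\{Z_n\ge C_{p,q}(n^{-1/2}+t/n)\}\le e^{-t}
$$

are necessary. First, let $\mu$ be uniform on $\{\pm e_1\}$ and take $t=\sqrt n$. The bound would give $\Pr\{|\sum_{i\le n}\theta_i|\ge2C_{p,q}\sqrt n\}\le e^{-\sqrt n}$, which contradicts the classical central limit theorem. Second, fix $n$ and let $\mu$ be uniform on $\{\pm e_1,\dots,\pm e_N\}$. With probability tending to $1$ as $N\to\infty$, the $X_i$ have disjoint supports, and then $Z_n=n^{-1/q'}$. For $q<2$ this is of larger order than $n^{-1/2}$.
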